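\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\Var}{\mathrm{Var}}

\title{A signless Laplacian spectral Erd\H{o}s--Stone--Simonovits theorem for uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a family of $k$-uniform hypergraphs with Tur\'an density $\pi(\F)$, and let
$\sigma(\F)$ be the limiting density of the largest possible degree in an $\F$-free
hypergraph. For graphs, Zheng, Li and Su found the asymptotic maximum of the signless
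Laplacian spectral radius when a non-bipartite graph is forbidden. We solve the
corresponding problem for every $k\ge3$ and every $\F$: the maximum over $\F$-free
hypergraphs of order $n$ is $(\max\{2\pi(\F),\sigma(\F)\}+o(1))\binom n{k-1}$.
If $2\pi(\F)>\sigma(\F)$ and $\F$ is degree-stable with respect to a class closed under
vertex duplication, we also show that all large extremal hypergraphs lie in that class.
Both results rest on a sharp bound for the signless Laplacian spectral radius in terms of
the Lagrangians of a hypergraph and of its links.
\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ is a finite set $V(H)$ together with a collection $E(H)$ of
$k$-subsets, called edges. The \emph{link} of a vertex $v$ is the $(k-1)$-graph on
$V(H)\setminus\{v\}$ with edges $e\setminus\{v\}$, where $v\in e\in E(H)$. Its number of
edges is the \emph{degree} $\deg(v)$. We write $\delta(H)$ and $\Delta(H)$ for the
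smallest and the largest degree. To \emph{duplicate} $v$ is to add a new vertex whose
link has the same edges as the link of $v$. A \emph{blow-up} of $H$ is the result of a
sequence of duplications. A \emph{star} is a $k$-graph with a vertex, called a
\emph{centre}, that lies in all edges.

Throughout, $\F$ is a possibly infinite family of $k$-graphs, each with at least one edge.
Let $\ex(n,\F)$ and $\Delta(n,\F)$ be the largest number of edges and the largest degree
that occur in $n$-vertex $k$-graphs with no subgraph from $\F$. By averaging, the two
ratios below do not increase with $n$, so we may define
\[
\pi(\F)=\lim_{n\to\infty}\frac{\ex(n,\F)}{\binom nk},
\qquad
\sigma(\F)=\lim_{n\to\infty}\frac{\Delta(n,\F)}{\binom{n-1}{k-1}} .
\]
The first limit is the \emph{Tur\'an density}. The second is the Tur\'an density of the
family of links of centres of the stars in $\F$. In particular, $\sigma(\F)=1$ when $\F$
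contains no star.

The signless Laplacian tensor of $H$ is the sum of its diagonal degree tensor and its
adjacency tensor; see Qi~\cite{Qi}. Its largest eigenvalue, the \emph{signless Laplacian
spectral radius}, is
\begin{equation}\label{eq:q}
q(H)=\max_{x\ge0,\ x\ne0}\
\frac{\sum_{e\in E(H)}\bigl(\sum_{v\in e}x_v^k+k\prod_{v\in e}x_v\bigr)}{\sum_v x_v^k}.
\end{equation}
We denote by $\ex_q(n,\F)$ the maximum of $q(H)$ over the $\F$-free $k$-graphs of order
$n$, and by $\EX_q(n,\F)$ the set of maximizers.

For graphs, much is known about this function. Abreu and Nikiforov~\cite{AN} and He, Jin
and Zhang~\cite{HJZ} proved that $q(G)\le2(1-1/r)n$ for $K_{r+1}$-free graphs $G$ of order
$n$. Zheng, Li and Su obtained the analogue of the Erd\H{o}s--Stone--Simonovits theorem.

\begin{theorem}[\cite{ZLS}]\label{thm:graphs}
Every non-bipartite graph $F$ satisfies $\ex_q(n,F)=(2\pi(F)+o(1))n$.
\end{theorem}

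For chromatic number at least four, the extremal graphs were then identified by Zheng, Li
and Li~\cite{ZLL} when $F$ is color-critical, and by Chen, Jin, Zhang and
Zheng~\cite{CJZZ} when $F$ is $t$-color-critical.

For hypergraphs, Nikiforov~\cite{Nik} showed that the extremal problem for the adjacency
spectral radius is always asymptotically equivalent to the Tur\'an problem, and Keevash,
Lenz and Mubayi~\cite{KLM} gave criteria for exact results. Less is known for the signless
Laplacian. Lu, Wu and Kang~\cite{LWK} gave a criterion for degree-stable families whose
extremal constructions satisfy additional assumptions, and used it to settle the case of
the Fano plane. Liu and Shan~\cite{LS} treated the clique hypergraphs of $K_{r+1}$-free
graphs. As far as we know, the basic asymptotic question has remained open.

\begin{prob}\label{prob}
For $k\ge3$, how is $\ex_q(n,\F)$ related to Tur\'an densities? In particular, for which
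$\F$ is $\ex_q(n,\F)=(2\pi(\F)+o(1))\binom n{k-1}$?
\end{prob}

Our first theorem answers both parts.

\begin{theorem}\label{thm:main}
For every $k\ge3$ and every family $\F$ of $k$-graphs,
\[
\ex_q(n,\F)=\bigl(\max\{2\pi(\F),\sigma(\F)\}+o(1)\bigr)\binom n{k-1}.
\]
\end{theorem}

For example, the tetrahedron $K_4^3$ has $\sigma=1$ and $\pi\ge5/9$, while $K_4^3$ minus an
edge has $\sigma=1/2$ and $\pi\ge2/7$ (see~\cite{Kee}). Thus in both cases the signless
Laplacian problem is asymptotically equivalent to the Tur\'an problem. On the other hand,
the generalized triangle $\{123,124,345\}$ has $\pi=2/9$ and $\sigma=1$, so here the
complete star is asymptotically optimal.

Theorem~\ref{thm:main} comes from an inequality that holds at every order. Let
$\lambda(H)$ be the \emph{Lagrangian} of a $k$-graph $H$, normalized as the maximum of
$k!\sum_{e\in E(H)}\prod_{v\in e}\mu_v$ over probability vectors $\mu$. Let $\lambda^*(H)$
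be the largest Lagrangian of a link of $H$.

\begin{theorem}\label{thm:wilf}
If $k\ge3$ and $H$ is a $k$-graph of order $n$, then
\[
q(H)\le\max\{2\lambda(H),\lambda^*(H)\}\,\frac{n^{k-1}}{(k-1)!}.
\]
\end{theorem}

For every $H$, suitable blow-ups of $H$ attain this bound asymptotically. For $k=2$ the same
formula is the bound of~\cite{AN,HJZ}. We next turn to exact results, using the following
notion from~\cite{LMR}.

\begin{definition}\label{def:stable}
Let $\mathfrak H$ be a class of $\F$-free $k$-graphs. The family $\F$ is
\emph{degree-stable} with respect to $\mathfrak H$ if there is $\varepsilon>0$ such that,
for all large $n$, every $\F$-free $k$-graph $H$ of order $n$ with
$\delta(H)\ge(\pi(\F)-\varepsilon)n^{k-1}/(k-1)!$ belongs to $\mathfrak H$.
\end{definition}

\begin{theorem}\label{thm:exact}
Let $k\ge3$ and $2\pi(\F)>\sigma(\F)$. If $\F$ is degree-stable with respect to a class
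$\mathfrak H$ that is closed under duplication, then
$\EX_q(n,\F)\subseteq\mathfrak H$ for all sufficiently large $n$.
\end{theorem}

The \emph{expansion} $H_{\ell+1}^k$ is obtained from $K_{\ell+1}$ by enlarging each edge
with $k-2$ new vertices of its own. A $k$-graph is \emph{$\ell$-partite} if its vertices
can be split into $\ell$ parts, each meeting every edge at most once. Let $T^k_{n,\ell}$ be
the complete $\ell$-partite $k$-graph of order $n$ whose part sizes differ by at most one.

\begin{coro}\label{cor:exp}
Let $\ell\ge k\ge3$ and let $n$ be sufficiently large. If
$2\ell(\ell-1)\cdots(\ell-k+1)>\ell^k$, then $\EX_q(n,H^k_{\ell+1})=\{T^k_{n,\ell}\}$.
Otherwise $T^k_{n,\ell}\notin\EX_q(n,H^k_{\ell+1})$.
\end{coro}

For $k=3$ the condition is $\ell\ge6$. In contrast, $T^k_{n,\ell}$ is edge-extremal for
every $\ell\ge k$ and large $n$, by a theorem of Pikhurko~\cite{Pik}.

\medskip
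\noindent\textbf{Our approach.}
When $\max\{2\pi,\sigma\}\ge1$, the inequality needed for Theorem~\ref{thm:main} follows
quickly from the AM--GM inequality (Lemma~\ref{lem:amgm}). The work lies in replacing the
constant $1$ by the Lagrangian of the links. For $k=3$ we use a weighted Zykov
symmetrization (Lemma~\ref{lem:sym}). After symmetrization, the $k$th powers of the entries
of the optimal vector satisfy an eigenvalue equation for the ordinary Laplacian of the
codegree graph, and this Laplacian can be bounded link by link. For $k\ge4$ we prove
instead a Caro--Wei type inequality for the degrees.

For Theorem~\ref{thm:exact} we compare the effects of deleting and of duplicating a vertex.
The quantity that governs both is the hypergraph form of the one in the symmetrization
lemma of Chen, Jin, Zhang and Zheng~\cite{CJZZ}. We also use their scheme of establishing a
property for infinitely many orders and passing it from $n-1$ to $n$; an earlier induction
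of a similar kind appears in~\cite{KLM}.

\paragraph{Organization.}
Section~\ref{sec:pre} introduces the weighted setting and states the key
Lemma~\ref{lem:key}, which is proved in Section~\ref{sec:key}. Section~\ref{sec:main}
derives Theorem~\ref{thm:main}, and Section~\ref{sec:exact} contains the exact results.

\section{Preliminaries}\label{sec:pre}

We need two known results. The first is a standard consequence of a theorem of Erd\H{o}s.

\begin{lem}[\cite{Erd}; see also \cite{Kee}]\label{lem:erdos}
Fix a $k$-graph $G$ on $N$ vertices, a blow-up $G'$ of $G$, and $c>0$. For large $n$, every
$k$-graph of order $n$ with at least $cn^N$ copies of $G$ contains $G'$.
\end{lem}

\begin{lem}[\cite{Mub,Pik,LMR}]\label{lem:exp}
For $\ell\ge k\ge3$ we have $\pi(H^k_{\ell+1})=\ell(\ell-1)\cdots(\ell-k+1)/\ell^k$, and
$H^k_{\ell+1}$ is degree-stable with respect to the $\ell$-partite $k$-graphs.
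\end{lem}

Vectors indexed by $V(H)$ are multiplied coordinatewise, $|a|$ is the $\ell_1$-norm of $a$,
and a vertex is identified with its indicator vector. Define the symmetric multilinear form
\[
W(a_1,\dots,a_k)=\sum_{(v_1,\dots,v_k):\ \{v_1,\dots,v_k\}\in E(H)}a_1(v_1)\cdots a_k(v_k),
\]
and write $a^{[j]}$ for $j$ arguments equal to $a$. Then
$|W(a_1,\dots,a_k)|\le|a_1|\cdots|a_k|$, and for $a,b\ge0$,
\begin{equation}\label{eq:lag}
W(a^{[k]})\le\lambda(H)|a|^k,\qquad W(b,a^{[k-1]})\le\lambda^*(H)\,|b|\,|a|^{k-1}.
\end{equation}
Given a probability vector $\mu$, let $\E$ and $\Var$ refer to a vertex chosen according to
$\mu$. For $x\ge0$ put
\[
y=x^k\mu,\quad z=x\mu,\quad Y=W(y,\mu^{[k-1]}),\quad Z=W(z^{[k]}),\quad Q_H(\mu,x)=Y+Z.
\]
If $H$ has order $n$ and $\mu$ is uniform, then \eqref{eq:q} becomes
\begin{equation}\label{eq:norm}
q(H)=\frac{n^{k-1}}{(k-1)!}\max\{Q_H(\mu,x):x\ge0,\ \E x^k=1\}.
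\end{equation}
Suppose that $\E x^k=1$. Since $(t-1)^2\le t^k-1-k(t-1)$ for $t\ge0$, and since
$\E|x^k-1|=2\E(1-x^k)_+$, we have
\begin{equation}\label{eq:close}
|z-\mu|^2\le\E(x-1)^2\le k(1-\E x),\qquad |y-\mu|\le2k|z-\mu|.
\end{equation}

\begin{lem}\label{lem:amgm}
If $\E x^k=1$, then $Q_H(\mu,x)\le1-(\E x)^k+2Z\le\max\{1,2\lambda(H)\}$.
\end{lem}

\begin{proof}
Choose $v_1,\dots,v_k$ independently according to $\mu$. The random variable
$\frac1k\sum_ix_{v_i}^k-\prod_ix_{v_i}$ is nonnegative and has mean $1-(\E x)^k$. Its
integral over the event $\{v_1,\dots,v_k\}\in E(H)$ is $Y-Z$. This gives the first
inequality. The second follows from $Z\le\lambda(H)(\E x)^k$ and $\E x\le1$.
\end{proof}

In the next lemma we optimize over the weights $\mu$ as well as over $x$. Moving weight from
one vertex to another is the continuous form of Zykov symmetrization.

\begin{lem}\label{lem:sym}
Let $0<\alpha<1$, and let $\rho$ be the maximum of
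\[
\alpha W(y,\mu^{[k-1]})+(1-\alpha)W(z^{[k]}),\qquad z=y^{1/k}\mu^{1-1/k},
\]
over all pairs of probability vectors $y,\mu$. If
$\rho>\max\{\lambda(H),\alpha\lambda^*(H)\}$, then there are a probability vector $\mu$ and
a vector $f$ with $\Var f>0$ such that
\begin{equation}\label{eq:laplace}
\frac\alpha2\sum_{u,v}W(u,v,\mu^{[k-2]})\,\mu_u\mu_v(f_u-f_v)^2=\rho\,\Var f.
\end{equation}
\end{lem}

\begin{proof}
Take a maximizing pair, and let $\beta$ be the mass of $y$ outside the support of $\mu$.
This mass does not affect $z$, and the objective is homogeneous of degree one in $y$. Hence
$\rho\le(1-\beta)\rho+\beta\alpha\lambda^*(H)$, which forces $\beta=0$. So $y=f\mu$, where
$f=x^k$, $x\ge0$ and $\E f=1$.

By homogeneity, the polynomial
$\alpha Y+(1-\alpha)Z-\rho\bigl(\sum_v\mu_vx_v^k\bigr)\bigl(\sum_v\mu_v\bigr)^{k-1}$
is nonpositive for all $\mu,x\ge0$, and it vanishes at our point. Let $\mu_v>0$. Applying
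$\partial/\partial\mu_v$ and $x_v\,\partial/\partial x_v$, and writing
$d_v=W(v,\mu^{[k-1]})$, we obtain
\begin{align*}
\alpha d_vf_v+\alpha(k-1)W(v,y,\mu^{[k-2]})+k(1-\alpha)x_vW(v,z^{[k-1]})&=\rho f_v+(k-1)\rho,\\
\alpha d_vf_v+(1-\alpha)x_vW(v,z^{[k-1]})&=\rho f_v.
\end{align*}
Subtract the first equation from $k$ times the second and divide by $k-1$. The result is
\[
\alpha\sum_uW(u,v,\mu^{[k-2]})\,\mu_u(f_v-f_u)=\rho(f_v-1).
\]
Multiplying by $\mu_vf_v$ and summing over $v$ gives \eqref{eq:laplace}. Finally, if
$\Var f=0$, then $y=z=\mu$ and $\rho\le\lambda(H)$, contrary to the hypothesis.
\end{proof}

We can now state the key lemma. By \eqref{eq:norm}, its first part implies
Theorem~\ref{thm:wilf}.

\begin{lem}\label{lem:key}
Let $H$ be a $k$-graph with $k\ge3$, and let $M>0$ satisfy $2\lambda(H)\le M$ and
$\lambda^*(H)\le M$. Let $\mu$ be a probability vector and let $x\ge0$ satisfy $\E x^k=1$.
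\begin{enumerate}
\item[(i)] We have $Q_H(\mu,x)\le M$.
\item[(ii)] For all $\eta,\varepsilon\in(0,1)$ there is $\gamma>0$, depending only on $\eta$
and $\varepsilon$, such that if $\lambda^*(H)\le(1-\eta)M$ and $Q_H(\mu,x)\ge(1-\gamma)M$,
then $\E x\ge1-\varepsilon$.
\end{enumerate}
\end{lem}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

We start with $3$-graphs.

\begin{lem}\label{lem:three}
If $k=3$, $0<\alpha<1$ and $\E x^3=1$, then
$\alpha Y+(1-\alpha)Z\le\max\{\lambda(H),\alpha\lambda^*(H)\}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sym}, it suffices to show that
\begin{equation}\label{eq:dirichlet}
\frac12\sum_{u,v}W(u,v,\mu)\,\mu_u\mu_v(f_u-f_v)^2\le\lambda^*(H)\Var f
\end{equation}
for all probability vectors $\mu$ and all real vectors $f$. For $a,b\ge0$ let
\[
\kappa(a,b)=ab+\min\{a,b\}^2=ab+\int_0^\infty2t\,\mathbf 1_{a>t}\mathbf 1_{b>t}\,dt,
\]
and for real $t_1,t_2,t_3$ let
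\[
\Psi(t_1;t_2,t_3)=\kappa\bigl((t_1-t_2)_+,(t_1-t_3)_+\bigr)
+\kappa\bigl((t_2-t_1)_+,(t_3-t_1)_+\bigr).
\]
We have the identity
\begin{equation}\label{eq:split}
\Psi(t_1;t_2,t_3)+\Psi(t_2;t_1,t_3)+\Psi(t_3;t_1,t_2)=\sum_{i<j}(t_i-t_j)^2.
\end{equation}
Indeed, by symmetry we may assume that $t_2-t_1=a\ge0$ and $t_3-t_2=b\ge0$. The terms on the
left are then $2a^2+ab$, $0$ and $2b^2+ab$.

Choose $v_1,v_2,v_3$ independently according to $\mu$, put $t_i=f_{v_i}$, and let $I$ be the
indicator of the event that these vertices form an edge. For fixed $v_1$, the function
$\Psi(t_1;t_2,t_3)$ is a nonnegative combination of products $g(v_2)g(v_3)$ with $g\ge0$.
For each of them, \eqref{eq:lag} gives $W(v_1,g\mu,g\mu)\le\lambda^*(H)(\E g)^2$. Therefore
\[
\E\bigl[I\,\Psi(t_1;t_2,t_3)\bigr]\le\lambda^*(H)\,\E\,\Psi(t_1;t_2,t_3).
\]
By \eqref{eq:split} and symmetry, this says that
$\E[I(t_1-t_2)^2]\le\lambda^*(H)\E(t_1-t_2)^2$, which is \eqref{eq:dirichlet}.
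\end{proof}

Lemma~\ref{lem:three} does not extend to $k=4$. To see this, take all $4$-sets with two
vertices in each of two large disjoint sets $A,B$, so that $\lambda\le3/8$ and
$\lambda^*\le4/9$. Spread mass $1/3$ evenly on $A$ and $2/3$ on $B$, and let $x$ be
proportional to $1$ on $A$ and to a small fixed $t>0$ on $B$. For $\alpha=27/32$, the value
of $\alpha Y+(1-\alpha)Z$ exceeds $3/8$ by a term of order $t^2$. We therefore use a
different argument for $k\ge4$.

In the next three lemmas, $k\ge4$, $2\lambda(H)\le M$ and $\lambda^*(H)<M$. We divide $W$ by
$M$ and keep the same letter. Thus
\begin{equation}\label{eq:scaled}
W(a^{[k]})\le\tfrac12|a|^k,\qquad W(b,a^{[k-1]})\le|b|\,|a|^{k-1}\qquad(a,b\ge0).
\end{equation}
Put
\[
h_v=2W(v,\mu^{[k-1]})\in[0,2),\qquad h^*=\max_vh_v,\qquad m=\E h=2W(\mu^{[k]})\le1 .
\]

\begin{lem}\label{lem:entropy}
For every $t\ge0$ we have $m\le(1+t)^k-kth^*$. If $m>0$, then
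\[
\E\Bigl[h\ln\frac hm\Bigr]\le\frac mk\ln\frac1m .
\]
\end{lem}

\begin{proof}
For every vertex $v$, multilinearity and \eqref{eq:scaled} give
$m+kth_v\le2W((\mu+tv)^{[k]})\le(1+t)^k$. For the second assertion, choose an ordered edge
$(v_1,\dots,v_k)$ with probability proportional to $\prod_i\mu_{v_i}$. Each $v_i$ has
distribution $\nu=h\mu/m$, and $2W(\nu^{[k]})/m$ is the mean of $\prod_i(h_{v_i}/m)$. By
\eqref{eq:scaled} and Jensen's inequality,
\[
\frac1m\ge\exp\Bigl(k\sum_v\nu_v\ln\frac{h_v}m\Bigr).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:tail}
If $0<\tau\le1/5$, then $\mu(\{v:h_v\ge2-\tau\})\le2\tau/7$.
\end{lem}

\begin{proof}
Let $A$ be this set. We may assume that $\mu(A)>0$. Let $\nu$ be $\mu$ conditioned on $A$,
and put $s=\min\{\mu(A),1/(2k-1)\}$. Then $\mu=s\nu+(1-s)\nu'$ for a probability vector
$\nu'$. Set
\[
W_j=W(\nu^{[j]},\nu'^{[k-j]}),\quad t=\frac1{k-1},\quad c=(1+t)^{k-1},\quad
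r=\frac{(k-1)s}{1-s}\le\frac12 .
\]
Apply the first inequality in \eqref{eq:scaled} to $\nu'+t\nu$, discard $W_0$, and divide by
$kt=1+t$. This gives
\[
W_1+\sum_{j=2}^k\frac1j\binom{k-1}{j-1}t^{j-1}W_j\le\frac c2 .
\]
Now $jr^{j-1}\le2r$ for $j\ge2$, and $W_1\le1$. Hence
\begin{align*}
1-\frac\tau2\le W(\nu,\mu^{[k-1]})
&=(1-s)^{k-1}\sum_{j=1}^k\binom{k-1}{j-1}(rt)^{j-1}W_j\\
&\le(1-s)^{k-1}\bigl((1-2r)W_1+rc\bigr)\\
&\le(1-s)^{k-2}\bigl(1-s+(k-1)(c-2)s\bigr)\le e^{-(k-1)(3-c)s}.
\end{align*}
It follows that $(k-1)(3-c)s\le-\ln(1-\tau/2)\le0.527\tau<0.11$. If $s=1/(2k-1)$, the left
side is at least $\frac37(3-e)>0.12$. Thus $s=\mu(A)$.

It remains to note that $(k-1)(3-c)\ge1.88$, since $0.527/1.88<2/7$. For $k=4,5$ this follows
from $c=64/27$ and $c=625/256$. For $k\ge6$, the binomial theorem gives
$c\le2+(e-2)(1-t)$, so $(k-1)(3-c)\ge(k-1)(3-e)+e-2>2$.
\end{proof}

\begin{lem}\label{lem:cw}
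Let $p=1/3$ if $k=4$ and $p=1/4$ if $k\ge5$. Then
\[
\E(2-h)^{-p}\le1-\frac{1-m}{700}.
\]
\end{lem}

\begin{proof}
This is clear when $m=0$, so let $m>0$. Put $\varphi(t)=(2-t)^{-p}$.

\begin{claim}\label{cl:one}
We have $1-\varphi(m)\ge(1-m)/7$ and $m\ln\frac1m\le\frac{49}{48p}(1-\varphi(m))$.
\end{claim}

\begin{proof}
Write $a=1-m$. The convexity inequality
$\operatorname{artanh}(pt)\le p\operatorname{artanh}t$ at $t=a/(2+a)$ is equivalent to
\[
1-\varphi(m)\ge\frac{pa}{1+(1+p)a/2}.
\]
This gives the first assertion. For the second, use $m\ln\frac1m\le a(1-a/2)$ and
\[
\Bigl(1+\frac{(1+p)a}2\Bigr)\Bigl(1-\frac a2\Bigr)\le1+\frac{p^2}{4(1+p)}\le\frac{49}{48}.
\qedhere
\]
\end{proof}

\begin{claim}\label{cl:two}
Let $m\le m_0<h_0<2$, and put
\[
B=\frac{\varphi(h_0)-\varphi(m_0)-\varphi'(m_0)(h_0-m_0)}{h_0\ln(h_0/m_0)-h_0+m_0}.
\]
Then for $0\le t<2$,
\[
\min\{\varphi(t),\varphi(h_0)\}\le L(t):=\varphi(m)+\varphi'(m)(t-m)
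+B\Bigl(t\ln\frac tm-t+m\Bigr).
\]
\end{claim}

\begin{proof}
The function $g(t)=t\varphi''(t)$ is positive and increasing on $(0,2)$. By Taylor's formula,
the definition of $B$ means that
\[
\int_{m_0}^{h_0}(h_0-t)\frac{B-g(t)}t\,dt=0 .
\]
So $B=g(t_0)$ for some $t_0\in(m_0,h_0)$. The function $D=L-\varphi$ satisfies
$D(m)=D'(m)=0$ and $D''(t)=(B-g(t))/t$. Hence it is convex and nonnegative on $[0,t_0]$, and
concave on $[t_0,h_0]$. Moreover,
\[
D(h_0)=\int_m^{m_0}(h_0-t)\frac{B-g(t)}t\,dt\ge0 .
\]
Thus $D\ge0$ on $[0,h_0]$. For $t>h_0$ we have $L(t)\ge L(h_0)\ge\varphi(h_0)$.
\end{proof}

Take expectations in Claim~\ref{cl:two} and apply Lemma~\ref{lem:entropy} and
Claim~\ref{cl:one}. We get
\begin{equation}\label{eq:master}
\E\varphi(h)\le1-(1-\theta)(1-\varphi(m))+X,\qquad
\theta=\frac{49B}{48pk},\quad X=\E\bigl(\varphi(h)-\varphi(h_0)\bigr)_+ .
\end{equation}
Lemma~\ref{lem:entropy} also gives $m\le1.2^4-0.8h^*$ for $k=4$ (take $t=0.2$), and
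$m\le e^{0.6}-0.6h^*$ for $k\ge5$ (take $t=0.6/k$). Hence $m\le m_0$ in each row of the
following table. The last two columns are obtained by substitution in the formulas for $B$
and $\theta$.
\[
\begin{array}{c|c|c|c|c|c}
k&\text{range of }h^*&m_0&h_0&B\le&\theta\le\\ \hline
4&[0,\,1.7]&1&1.7&1.29&0.988\\
4&(1.7,\,1.87]&0.72&1.87&1.23&0.942\\
4&(1.87,\,2)&0.58&1.8&0.70&0.536\\ \hline
\ge5&[0,\,1.7]&1&1.7&0.88&0.719\\
\ge5&(1.7,\,1.87]&0.81&1.87&0.99&0.809\\
\ge5&(1.87,\,2)&0.71&1.8&0.62&0.507
\end{array}
\]
If $h^*\le1.87$, then $X=0$. In the other two rows, Lemma~\ref{lem:tail} gives
\[
X\le\int_0^{1/5}p\tau^{-p-1}\cdot\frac{2\tau}7\,d\tau=\frac{2p}{7(1-p)}\,5^{p-1}.
\]
In the third row this yields $X<0.049$, while $1-\varphi(m)\ge1-\varphi(0.58)>0.110$. In the
sixth row it yields $X<0.029$, while $1-\varphi(m)\ge1-\varphi(0.71)>0.061$. So in all six
rows $X\le(0.99-\theta)(1-\varphi(m))$. By \eqref{eq:master} and Claim~\ref{cl:one},
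\[
\E\varphi(h)\le1-\frac{1-\varphi(m)}{100}\le1-\frac{1-m}{700}.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:key}}]
First let $k=3$, and suppose that $\lambda^*(H)\le(1-\eta)M$ with $0\le\eta<1$.
Lemma~\ref{lem:three} with $\alpha=(1+\eta)/2$ gives $(1+\eta)Y+(1-\eta)Z\le M$. Since
$2Z\le M(\E x)^3$, we obtain
\[
Q_H(\mu,x)\le\frac{1+\eta(\E x)^3}{1+\eta}\,M .
\]
This proves (i) and (ii).

Now let $k\ge4$. By continuity in $M$ we may assume that $\lambda^*(H)<M$. Divide $W$ by $M$
as above, so that $\E[(2-h)x^k]=2(1-Y)$. As $1/(k-1)\le p$, H\"older's inequality and the
power mean inequality give
\[
2Z\le(\E x)^k\le2(1-Y)\bigl(\E(2-h)^{-1/(k-1)}\bigr)^{k-1}
\le2(1-Y)\bigl(\E(2-h)^{-p}\bigr)^{1/p}.
\]
By Lemma~\ref{lem:cw},
\[
Y+Z\le1-\frac{(1-Y)(1-m)}{700}\le1,
\]
which is (i). Under the hypotheses of (ii) we have $1-Y\ge\eta$, and so
$1-m\le700\gamma/\eta$. If $h^*>1$, then Lemma~\ref{lem:entropy} with $t=(\ln h^*)/k$ gives
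$m\le h^*-h^*\ln h^*\le1-(h^*-1)^2/4$. Thus in any case $2Y\le h^*\le1+2\sqrt{1-m}$, and
\[
\E x\ge(\E x)^k\ge2Z\ge2-2\gamma-2Y\ge1-2\gamma-2\sqrt{700\gamma/\eta}.
\]
The right side is at least $1-\varepsilon$ when $\gamma$ is small.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Write $\pi=\pi(\F)$, $\sigma=\sigma(\F)$ and $M=\max\{2\pi,\sigma\}$. An $\F$-free $k$-graph
may have Lagrangian larger than $\pi$, so we apply Lemma~\ref{lem:key} to a random induced
subgraph.

\begin{lem}\label{lem:asym}
Consider $\F$-free $k$-graphs $H$ of orders $n\to\infty$, with $\mu$ uniform and with vectors
$x\ge0$ such that $\E x^k=1$. Then $Q_H(\mu,x)\le M+o(1)$. If $2\pi>\sigma$ and
$Q_H(\mu,x)\to M$, then $\E x\to1$.
\end{lem}

\begin{proof}
Fix a small $\xi>0$. Choose $n_1$ such that the ratios defining $\pi$ and $\sigma$ are within
$\xi$ of their limits at $n_1$, and choose $K$ with $kK^{1-k}\le\xi$. Let $x'$ be obtained
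from $x$ by replacing all entries larger than $K$ by zero, and put $\beta=1-\E x'^k$. Then
$\E(x-x')\le K^{1-k}$, so passing from $x$ to $x'$ lowers $Z$ by at most $\xi$. For
$n\ge n_1$ it lowers $Y$ by at most $(\sigma+\xi)\beta$. Thus
\begin{equation}\label{eq:trunc}
Q_H(\mu,x)\le Q_H(\mu,x')+(\sigma+\xi)\beta+\xi .
\end{equation}

Call a $k$-graph $G$ \emph{bad} if some blow-up of $G$ contains a member of $\F$ with at most
$n_1$ vertices. If $G$ is not bad, then any $n_1$ vertices of a blow-up of $G$ span an
$\F$-free $k$-graph. By averaging, large blow-ups of $G$ have edge density at most $\pi+\xi$,
and all their links have edge density at most $\sigma+\xi$. Letting the class sizes tend to
arbitrary proportions, we get
\begin{equation}\label{eq:good}
\lambda(G)\le\pi+\xi,\qquad\lambda^*(G)\le\sigma+\xi .
\end{equation}

Let $N$ be large in terms of $k,K,\xi$. Let $S$ be a random $N$-subset of $V(H)$, put
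$G=H[S]$, and let $\mu_S$ be uniform on $S$, with expectation $\E_S$. Since $x'\le K$,
Chebyshev's inequality shows that, for large $n$, with probability at least $1/2$ the three
numbers
\[
Q_G(\mu_S,x'),\qquad\E_Sx'^k,\qquad\E_Sx'
\]
are within $\xi$ of $Q_H(\mu,x')$, $1-\beta$ and $\E x'$, respectively. The probability that
$G$ is bad tends to zero. Otherwise some fixed bad $k$-graph would have $\Omega(n^N)$ copies
in $H$ along a subsequence, and Lemma~\ref{lem:erdos} would give a member of $\F$ in $H$.
So we can fix $S$ such that $G$ is not bad and the three approximations hold.

By \eqref{eq:good}, Lemma~\ref{lem:key}(i) and homogeneity,
$Q_G(\mu_S,x')\le(M+2\xi)\E_Sx'^k$. Together with \eqref{eq:trunc}, this gives
\[
Q_H(\mu,x)\le M-(M-\sigma)\beta+O(\xi).
\]
As $\xi$ is arbitrary, the first assertion follows.

Suppose now that $M>\sigma$ and $Q_H(\mu,x)\to M$. Then $\beta=O(\xi)$ for large $n$, where
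the implied constants depend only on $\F$. Hence $\E_Sx'^k=1+O(\xi)$ and
$Q_G(\mu_S,x')\ge M-O(\xi)$. Given $\varepsilon>0$, apply Lemma~\ref{lem:key}(ii) to $G$ and
the normalization of $x'$, with $M+2\xi$ in place of $M$ and with $\eta=(M-\sigma)/(2M)$. If
$\xi$ is small enough, we obtain
\[
1\ge\E x\ge\E_Sx'-\xi\ge1-\varepsilon-O(\xi).
\]
This proves the second assertion.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
The upper bound follows from \eqref{eq:norm} and Lemma~\ref{lem:asym}. For the lower bound,
test \eqref{eq:q} with a constant vector and with the indicator of a vertex. This gives
$q(H)\ge2k|E(H)|/n$ and $q(H)\ge\Delta(H)$. Therefore
\[
\ex_q(n,\F)\ge\max\Bigl\{\frac{2k}n\,\ex(n,\F),\ \Delta(n,\F)\Bigr\}
=(M+o(1))\binom n{k-1}.\qedhere
\]
\end{proof}

\section{Proofs of Theorem~\ref{thm:exact} and Corollary~\ref{cor:exp}}\label{sec:exact}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:exact}}]
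Put $a_n=\ex_q(n,\F)$. Let $H\in\EX_q(n,\F)$, let $\mu$ be uniform, and let $x$ attain the
maximum in \eqref{eq:q}, scaled so that $\sum_vx_v^k=n$. Write $d_v=W(v,\mu^{[k-1]})$. By
Theorem~\ref{thm:main}, $Q_H(\mu,x)=2\pi+o(1)$. Lemma~\ref{lem:asym} and \eqref{eq:close}
then give $|y-\mu|+|z-\mu|=o(1)$. So, uniformly in $H$ and $v$,
\begin{equation}\label{eq:deg}
W(v,y,\mu^{[k-2]})=d_v+o(1),\qquad W(v,z^{[k-1]})=d_v+o(1).
\end{equation}
The maximizer $x$ satisfies the eigenequation
$(a_n-\deg(v))x_v^{k-1}=\sum_{e\ni v}\prod_{u\in e\setminus\{v\}}x_u$. By \eqref{eq:deg},
this reads
\begin{equation}\label{eq:eig}
(2\pi-d_v+o(1))\,x_v^{k-1}=d_v+o(1).
\end{equation}
Since $d_v\le\sigma+o(1)$ and $\sigma<2\pi$, all entries of $x$ are $O(1)$.

Following~\cite{CJZZ}, assign to each vertex the number
\[
S(v)=\sum_{e\ni v}\Bigl(\sum_{u\in e}x_u^k+k\prod_{u\in e}x_u\Bigr)-a_nx_v^k .
\]
Its average over all vertices is $(k-1)a_n$. By the eigenequation,
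\begin{equation}\label{eq:score}
S(v)=\frac{n^{k-1}}{(k-2)!}\Bigl(W(v,y,\mu^{[k-2]})+x_vW(v,z^{[k-1]})\Bigr).
\end{equation}
Let $H^v$ be obtained by duplicating $v$. Test \eqref{eq:q} with the vector $x$ after
deleting or repeating its entry at $v$. This gives
\begin{equation}\label{eq:moves}
q(H-v)\ge a_n-\frac{S(v)}{n-x_v^k},\qquad q(H^v)\ge a_n+\frac{S(v)}{n+x_v^k}.
\end{equation}

Take $\varepsilon\in(0,\pi)$ as in Definition~\ref{def:stable}. Call $n$ \emph{good} if
$d_v\ge\pi-\varepsilon$ for every vertex of every member of $\EX_q(n,\F)$. For large good
$n$ we have $\EX_q(n,\F)\subseteq\mathfrak H$, so it suffices to show that all large $n$ are
good.

Suppose that $n$ is large and not good, and choose $H$ and $v$ with $d_v<\pi-\varepsilon$.
Then $x_v\le1$ by \eqref{eq:eig}. Hence \eqref{eq:deg} and \eqref{eq:score} give
$S(v)\le(2\pi-2\varepsilon+o(1))n^{k-1}/(k-2)!$, and the first inequality in
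\eqref{eq:moves} yields
\begin{equation}\label{eq:slow}
a_n-a_{n-1}\le(2\pi-\varepsilon)\frac{n^{k-2}}{(k-2)!}.
\end{equation}
If this held for all large $n$, summation would contradict Theorem~\ref{thm:main}. So there
are infinitely many good integers.

Finally, suppose that $n-1$ is large and good. Take $H\in\EX_q(n-1,\F)$ and a vertex with
$S(v)\ge(k-1)a_{n-1}$. As $H\in\mathfrak H$, the $k$-graph $H^v$ is $\F$-free. The second
inequality in \eqref{eq:moves}, at order $n-1$, gives
\[
a_n-a_{n-1}\ge\frac{(k-1)a_{n-1}}{n+O(1)}=(2\pi+o(1))\frac{n^{k-2}}{(k-2)!}.
\]
Thus \eqref{eq:slow} fails and $n$ is good. Induction from a sufficiently large good integer
finishes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:exp}}]
The expansion is not a star, so $\sigma=1$, and $\pi$ is given by Lemma~\ref{lem:exp}. We
cannot have $2\pi=1$, because $\ell-1\ge2$ does not divide $\ell^k$. If $2\pi<1$, then
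\[
q(T^k_{n,\ell})\le2\Delta(T^k_{n,\ell})=(2\pi+o(1))\binom n{k-1},
\]
so $T^k_{n,\ell}$ is not extremal by Theorem~\ref{thm:main}.

Assume that $2\pi>1$, and let $H$ be extremal of large order $n$. By
Theorem~\ref{thm:exact} and Lemma~\ref{lem:exp}, $H$ is $\ell$-partite. Since $n$ is good,
\eqref{eq:eig} shows that its optimal vector is positive. Adding an edge would therefore
increase $q(H)$, so $H$ is complete $\ell$-partite, say with part sizes $n_1,\dots,n_\ell$.

From now on, $W$ and $Q$ refer to the complete $k$-graph on $\ell$ vertices. For a
probability vector $\mu\in\mathbb R^\ell$, let
$\Phi(\mu)=\max\{Q(\mu,x):x\ge0,\ \E x^k=1\}$. Replacing the entries of a vector on each part
of $H$ by their $k$th power mean does not decrease the quotient in \eqref{eq:q}. Hence
\[
q(H)=\frac{n^{k-1}}{(k-1)!}\,\Phi(n_1/n,\dots,n_\ell/n).
\]
Let $\mathbf u$ be the uniform probability vector, and write $\zeta=(\E x)^k$ and
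$\bar z=z/|z|$. Maclaurin's inequality between the second and the $k$th elementary symmetric
means gives $W(\bar z^{[k]})\le\pi-c|\bar z-\mathbf u|^2$ for a constant $c>0$. By
Lemma~\ref{lem:amgm},
\[
2\pi-Q(\mu,x)\ge(2\pi-1)(1-\zeta)+2c\zeta|\bar z-\mathbf u|^2 .
\]
Also $|\bar z-\mu|^2=O(1-\zeta)$ by \eqref{eq:close}. Hence there is $c'>0$ with
\begin{equation}\label{eq:quad}
\Phi(\mu)\le2\pi-c'|\mu-\mathbf u|^2,\qquad\Phi(\mathbf u)=2\pi .
\end{equation}
In particular, $n_i/n\to1/\ell$ for each $i$.

For positive $\mu$, regard $Q$ as a function of the probability vector $y$. It is a linear
function plus a positive combination of the geometric means of all $k$-subsets of the
coordinates. So it is concave, and at $y=\mu=\mathbf u$ it has a critical point whose Hessian
on the simplex is negative definite. By the implicit function theorem, $\Phi$ is smooth near
$\mathbf u$. By \eqref{eq:quad}, the Hessian of $\Phi$ at $\mathbf u$ is negative definite,
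so $\Phi$ is strictly concave near $\mathbf u$.

Suppose that $n_i\ge n_j+2$, and move one vertex from part $i$ to part $j$. The new vector of
proportions lies strictly between the old one and its image under the transposition of $i$
and $j$. Since $\Phi$ is symmetric and strictly concave there, this move increases $q$, a
contradiction. Thus $H\cong T^k_{n,\ell}$.
\end{proof}

\end{document}
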